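\documentclass[10pt,letterpaper,twocolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mult}{mult}
\newcommand{\GF}{\mathbb{GF}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Repairing Every Reed-Solomon Code of Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed-Solomon (RS) codes are known to have low repair bandwidth when their evaluation points are specially chosen, or when their field is not much larger than their length. For a code that is simply given, the guaranteed saving over {\it naive repair} vanishes as the field grows.

We show that neither the evaluation points nor the field size is an obstacle, once several codewords (stripes) are repaired together. In characteristic $p$, \emph{every} $(n,k)$ RS code with $r\ge p(\sqrt k+1)$ parities can be repaired linearly with $3k/4+O(p\sqrt k)$ symbols per stripe. In characteristic two, three stripes give $2k/3+O(\sqrt k)$ at any fixed rate below $1/2$, and with more stripes the constant tends to $1/2$ at low rates. For fixed $p$ and every $r\ge2$, each helper can withhold a fraction $\Omega(\rho/\log(2/\rho))$ of its data, where $\rho=\log r/\log n$. No linear scheme can guarantee more than $\rho$.

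The method extends to all scalar MDS codes. Their optimal linear saving is governed by polynomials that vanish on the conjugates of the parity-check columns. This gives an exact formula for two parities over a quadratic extension. We also determine the MDS codes for which naive repair is the best linear scheme: they are the generalized RS codes defined over the base field.
\end{abstract}

\section{Introduction}

A storage system that uses an $(n,k)$ maximum distance separable (MDS) code can rebuild a failed node by downloading the contents of $k$ others. This {\it naive repair} is far more expensive than the cut-set bound of \cite{DGWWR} requires. Changing the code is one remedy, but it requires re-encoding the stored data. Shanmugam, Papailiopoulos, Dimakis and Caire \cite{SPDC} asked instead how well an {\it existing} scalar code can be repaired. They introduced repair over a sub-field, solved a two-parity case by {\it clique repair}, and found by random search a $20\%$ saving for the $(14,10)$ Reed-Solomon (RS) code of the Facebook Hadoop cluster. They left open analytical conditions for more parities and finer subpacketization, and sufficient conditions for RS codes.

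Much of the later work designs the code for repair. Suitable evaluation points meet the cut-set bound \cite{TYB}, and the smallest fields in which they do so are studied in \cite{FQXF,Li}. Other choices come close to the bound over smaller fields \cite{LWJ,GJ}. Over large prime fields, nonlinear schemes are available \cite{CT}. Individual short codes have been optimized by computer search \cite{DD,Dinh}.

To our knowledge, the best guarantee for {\it arbitrary} evaluation points is that of Guruswami and Wootters \cite{GW}, as extended by Dau and Milenkovic \cite{DM}. With $r=n-k$ parities over a field $F$, it lets each helper withhold a fraction of at most $\log r/\log|F|$ of its data. This is optimal for full-length codes, but tends to zero as the field grows. Berman, Buzaglo, Dor, Shany and Tamo \cite{BBDST} essentially replaced $|F|$ by $n$ when the evaluation points form a subspace.

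In this work we remove the assumption on the evaluation points. We use the fact that a node holds one symbol from each of many codewords, or {\it stripes}. A helper may raise its symbols in different stripes to different powers of the characteristic before combining them. The code and the stored data are unchanged. The closest precedent is due to Sun \cite{Sun}, who used the Frobenius map on two stripes to repair $(4,2)$ codes at the cut-set bound.

{\bf Our contributions:}
Our main results hold for every RS code of a given characteristic, over a field of any size, and for every failed node. At any fixed rate, explicit schemes save asymptotically at least a quarter of the naive bandwidth, and up to a half at low rates (Theorem~\ref{Thm:Rate}). For any number of parities, we determine the saving that can be guaranteed for all evaluation sets up to a factor $O(\log(2\log n/\log r))$ (Theorem~\ref{Thm:All}). This factor is constant when $r=n^{\Omega(1)}$. For two parities and lengths $2^t$ in characteristic two, the answer is exact. We then give an analytical condition of the kind sought in \cite{SPDC}, for any number of parities and any sub-field (Theorem~\ref{Thm:Poly}). Finally, we classify the MDS codes that admit no linear saving (Theorem~\ref{Thm:Class}).

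\section{Repair of Scalar Codes Across Stripes}

\subsection{Linear Repair Schemes}
Let $B=\GF(q)\subseteq F=\GF(q^\ell)$ have characteristic $p$, and let $K$ be an algebraic closure of $F$. The {\it conjugates} of $a$ are $a^{(\sigma)}=a^{q^\sigma}$; for vectors they are taken entrywise. Consider a linear $(n,k)$ code over $F$ with $r=n-k\ge2$ and parity-check columns $h_0,\dots,h_{n-1}\in F^r$. The numbering is arbitrary, so we let node $0$ fail.

In a {\it scheme of depth $m$}, each helper $j\ge1$ applies a $B$-linear map to its symbols in $m$ stripes. The outputs must determine the $m$ lost symbols. The {\it bandwidth} is the total download per stripe, measured in symbols of $F$. Let $\beta$ be its infimum over all schemes and depths, and put
\[
\gamma=1-\frac{\beta}{n-1}.
\]
Thus $\gamma$ is the average fraction of its data that a helper can withhold. For an MDS code, naive repair gives $\beta\le k$. The schemes of \cite{SPDC,GW,DM,BBDST} have depth one.

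\subsection{Repair Matrices}
\begin{definition}
A {\it repair matrix} is a family $M_0,\dots,M_{n-1}$ of $s\times s$ matrices over $K$, with $M_0$ invertible, in which each column $i$ has a {\it type} $\sigma(i)$. Every entry of column $i$ of $M_j$ is the value at $h_j^{(\sigma(i))}$ of a linear form that does not depend on $j$. Its {\it cost} is $\frac1s\sum_{j\ge1}\rank M_j$.
\end{definition}

The next lemma restates the characterizations of \cite{SPDC,GW} in terms of conjugates. All proofs are in the appendix.

\begin{lemma}\label{Lem:Matrix}
A repair matrix gives a scheme whose bandwidth is at most its cost. The depth is $s$ if the linear forms have coefficients in $F$. Conversely, a scheme of depth $m$ gives a repair matrix with $m$ columns of each type $0,\dots,\ell-1$, whose cost is at most the bandwidth.
\end{lemma}

For an RS code with evaluation points $a_0,\dots,a_{n-1}\in F$, the vector $h_j$ is a multiple of $(1,a_j,\dots,a_j^{r-1})$. Nonzero multipliers only rescale the columns of $M_j$, so we ignore them. Our results therefore apply to generalized RS codes too. In Sections~\ref{Sec:Rate} and~\ref{Sec:Few} we take $B=\GF(p)$.

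To repair from a chosen set of $d\ge k$ helpers, we puncture the code at the other nodes. We then need a square polynomial matrix $M(x)$ such that
\begin{enumerate}
\item[{\it R1}] each column consists of polynomials of degree at most $d-k$ in a single power $x^{p^\sigma}$;
\item[{\it R2}] $M(a_0)$ is invertible, and $M(a_j)$ has low rank at the helpers.
\end{enumerate}
Our constructions start from the polynomial
\begin{equation}\label{Eqn:P}
P(x)=\prod_{j\text{ a helper}}(x-a_j).
\end{equation}
Whatever the evaluation points are, $P$ vanishes at the helpers and not at $a_0$. Its degree $d$ is too large for R1. We spread it over several conjugates, each of which carries a low degree.

\section{Reed-Solomon Codes of Constant Rate}\label{Sec:Rate}

\subsection{Illustration with Three Stripes}
Let $p=2$. Take a power $b$ of two near $\sqrt k$ and a multiple $L$ of $2b$ near $d/2$. Put $y=x^b$ and $z=y^2$. Split $P$ into its low and high parts, and $P^b$ into its even and odd parts in $y$:
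\[
P=A_0(x)+x^LA_1(x),\qquad P^b=E(z)+y\,G(z).
\]
Consider
\[
M(x)=\begin{bmatrix}
1& A_1& G\\
x^L& A_0& x^LG\\
y& yA_1& E
\end{bmatrix}.
\]
Subtracting multiples of the first column turns the others into $(0,P,0)^T$ and $(0,0,P^b)^T$. So $M$ has rank one at each helper and is invertible at $a_0$.

The first two columns have degree $d/2+O(\sqrt k)$ in $x$. The third has degree $d/2+O(\sqrt k)$ in $z$. Hence R1 holds for some $d=2k+O(\sqrt k)$. Each helper sends one symbol and three stripes are repaired, so the bandwidth is $2k/3+O(\sqrt k)$.

\subsection{Schemes for All Rates}
\begin{theorem}\label{Thm:Rate}
Consider any $(n,k)$ RS code over any finite field of characteristic $p$. Let $\delta\ge2$ be a power of $p$.
\begin{enumerate}
\item[(a)] Suppose $d\le n-1$ and $d-k\ge\max\{\delta-1,\lfloor d/\delta\rfloor\}$, and put $t=\lfloor\delta/2\rfloor$. Any $d$ helpers can repair the failed node with depth $\binom\delta t$ and bandwidth at most
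\[
d\left(1-\frac{t(\delta-t)}{\delta(\delta-1)}\right)<\frac{3d}{4}.
\]
In particular, if $r\ge p(\sqrt k+1)$, then
\[
\beta\le \tfrac34k+p(\sqrt k+1).
\]
\item[(b)] There is a constant $c_\delta$ such that, if $n>\delta k+c_\delta\sqrt k$ and $k\ge c_\delta$, a scheme of depth $2\delta-1$ has bandwidth at most
\[
\frac{\delta k+c_\delta\sqrt k}{2\delta-1}.
\]
\end{enumerate}
\end{theorem}

Part (a) uses the exterior-algebra factorization of a quadratic form \cite{BEH}. Part (b) uses adjugates, as in Mahler's duality for simultaneous approximation \cite{Mahler}. Neither involves a search. Table~\ref{Tab:Rates} lists some cases.

\begin{table}[t]
\centering
\caption{Guarantees for every RS code of characteristic two, at a fixed rate and as $k\to\infty$. Naive repair has ratio $1$.}
\label{Tab:Rates}
\begin{tabular}{|c|c|c|c|}
\hline
Rate below & Scheme & Stripes & Bandwidth$/k$\\ \hline
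$7/8$ & (a), $\delta=8$ & $70$ & $40/49$\\
$3/4$ & (a), $\delta=4$ & $6$ & $8/9$\\
$1/2$ & (b), $\delta=2$ & $3$ & $2/3$\\
$1/4$ & (b), $\delta=4$ & $7$ & $4/7$\\
$1/8$ & (b), $\delta=8$ & $15$ & $8/15$\\ \hline
\end{tabular}
\end{table}

\textbf{Remark:} With $\delta=4$ and $d=13$, every $(14,10)$ RS code of characteristic two is repaired with $26/3$ symbols per stripe. Over $\GF(2^8)$ this is about $69.3$ bits, against $80$ for naive repair and $77$ for \cite{DM} with its best number of helpers. Schemes tailored to the Facebook code use fewer bits, about $64$ in \cite{SPDC} and $54$ in \cite{DD}. They depend on its evaluation points and its field.

\section{Repair Matrices from Polynomials}\label{Sec:Poly}

When $r$ is small, $P$ must be spread over many conjugates. This section turns a polynomial in many groups of variables into a matrix in which each column depends on one group only.

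Let $Y_1,\dots,Y_g$ be disjoint groups of variables. Let $f\in K[Y]$ be nonzero, of degree at most $\Delta_i$ in the group $Y_i$. Fix $T\ge1$ and define
\begin{align*}
V&=\{u\in K[Y]:\deg_{Y_i}u<T\text{ for all }i\},\\
V'&=\{u\in K[Y]:\deg_{Y_i}u<T+\Delta_i\text{ for all }i\}.
\end{align*}
For a point $\alpha=(\alpha_1,\dots,\alpha_g)$, let $\mm_i$ be the ideal generated by the entries of $Y_i-\alpha_i$. Put
\[
J_\alpha=\mm_1^T+\dots+\mm_g^T,\qquad R_\alpha=K[Y]/J_\alpha .
\]
For each monomial in $V'\setminus V$, fix a factorization $Y_i^{e}Y^{e'}$ in which $Y_i^e$ is a monomial of degree $T$ in a single group. Let $M_f(\alpha)$ be the matrix whose columns are the classes of
\begin{equation}\label{Eqn:Col}
(Y_i-\alpha_i)^{e}\,Y^{e'}
\end{equation}
in a fixed basis of $V'/fV$.

\begin{lemma}\label{Lem:Coker}
The matrix $M_f(\alpha)$ is square, of size $s=\dim V'-\dim V$, and has corank $\dim R_\alpha/fR_\alpha$. It is invertible if $f(\alpha)\ne0$.
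\end{lemma}

Let $\theta_\nu$ be the density at $\nu/2$ of a sum of $\nu$ independent uniform variables on $[0,1]$. Then $\theta_1=\theta_2=1$ and $\theta_8=151/315$. In general $\theta_\nu\ge\nu^{-1/2}$, because $\theta_\nu$ is the maximum of a density of variance $\nu/12$, and a density bounded by $\theta$ has variance at least $1/(12\theta^2)$.

\begin{lemma}\label{Lem:Corank}
Suppose $f$ vanishes at $\alpha$ with multiplicity $\mu\ge1$.
\begin{enumerate}
\item[(a)] If there are $\nu$ groups of one variable each, and $T\to\infty$ through powers of $p$, then
\[
\frac{\corank M_f(\alpha)}{s}\ge\frac{\max\{1,\theta_\nu\mu\}}{\Delta_1+\dots+\Delta_\nu}-o(1).
\]
\item[(b)] If there are $g\ge2$ groups of $\kappa$ variables each, all $\Delta_i=1$, and $T=g\kappa$, then
\[
\frac{\corank M_f(\alpha)}{s}\ge\frac1{4p(g+1)\ln(2g)}.
\]
\end{enumerate}
\end{lemma}

The bound in (b) does not depend on $\kappa$. This is what allows more parities to give a larger saving.

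\textbf{Remark:} The matrix $M_f$ is modelled on Macaulay's resultant matrices \cite{Macaulay}. In case (a), its corank is a value of the Hilbert-Kunz function of $f$ \cite{Monsky}. The use of Frobenius powers to obtain nearly optimal linear presentations is suggested by Ma's lim Ulrich modules \cite{Ma}. We need no results from these theories.

\section{Reed-Solomon Codes with Any Number of Parities}\label{Sec:Few}

\begin{theorem}\label{Thm:All}
Consider any RS code of length $n$ with $r\ge2$ parities over any finite field of characteristic $p$. Put $\rho=\log r/\log n$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\gamma\ge\frac1{(p-1)\lceil\log_pn\rceil}$;
\item[(b)] $\displaystyle\gamma\ge\frac{c_p\,\rho}{\log_2(2/\rho)}$, where $c_p>0$ depends only on $p$;
\item[(c)] if the evaluation points form a sub-field, then $\gamma\le\rho$.
\end{enumerate}
\end{theorem}

For depth one and full length, (c) follows from the bounds of \cite{GW,DM}. We need it for every depth.

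Consider all RS codes of characteristic $p$ and length $n=p^t$. The least value of $\gamma$ among them is $\Theta(\rho)$ when $r$ is bounded and when $r=n^{\Omega(1)}$. In between, it is determined up to a factor $O(\log\log n)$. For $p=r=2$ it is exactly $1/t$. In that case no evaluation set, in any field, is harder to repair than the full-length code.

Most evaluation sets are in fact easier.

\begin{proposition}\label{Prop:Typical}
Let $p=2$, $r\ge2$ and $|F|\ge n^4$. For a uniformly random set of $n$ evaluation points, with probability $1-O(n^{-1/2})$, every node has $\gamma=\Omega(1/\sqrt{\log n})$.
\end{proposition}

For example, take two parities and $\ell=\lceil4\log_2n\rceil$ bits per symbol. Each helper can then typically withhold $\Omega(\sqrt\ell)$ bits per symbol, where \cite{DM} gives one bit.

\section{Analysis of General Scalar MDS Codes}

\subsection{An Analytical Condition}
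We return to an arbitrary sub-field $B$. Associate with node $j$ the point
\[
H_j=\big(h_j^{(0)},\dots,h_j^{(\ell-1)}\big)\in(K^r)^\ell .
\]
Define
\[
\tau=\sup_f\ \frac{1}{\deg f}\sum_{j\ge1}\mult_{H_j}f .
\]
Here $f$ ranges over nonconstant polynomials that are homogeneous in each of the $\ell$ blocks and satisfy $f(H_0)\ne0$, and $\deg f$ is the total degree. For given degrees and multiplicities, the existence of $f$ is a question of linear algebra.

\begin{theorem}\label{Thm:Poly}
For every scalar MDS code, with $\nu=\ell(r-1)$,
\[
\frac{\theta_\nu}{r-1}\,\tau\ \le\ n-1-\beta\ \le\ \tau .
\]
In particular, $\beta=n-1-\tau$ when $r=\ell=2$.
\end{theorem}

The factor between the two bounds does not depend on the length or on the code. For two parities over $\GF(2^8)$ with $B=\GF(2)$, it is less than $2.1$.

\textbf{Remark:} The case $r=\ell=2$ is the setting of clique repair \cite{SPDC}. Normalize the systematic columns to $(1,x)$. A clique is then the set of nodes on a curve $x^{(1)}=cx^{(0)}$, which also passes through the two parity nodes. Clique repair optimizes over these curves. Theorem~\ref{Thm:Poly} shows that optimizing over all curves, with multiplicities, gives the optimum over all linear schemes of all depths.

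\subsection{Codes Without Savings}
Call a code {\it generalized RS over $B$} if, in a suitable basis, each $h_j$ is an $F$-multiple of $(1,a_j,\dots,a_j^{r-1})$, for distinct $a_j\in B\cup\{\infty\}$. The point $\infty$ stands for $(0,\dots,0,1)$.

\begin{theorem}\label{Thm:Class}
Consider a scalar MDS code with $k,r\ge2$. If it is generalized RS over $B$, then $\beta=k$ at every node. Otherwise every node has a scheme of depth two with bandwidth at most $k-\frac12$.
\end{theorem}

For $(4,2)$ codes and $B=F$ or $B=\GF(p)$, this is due to Sun \cite{Sun}. The theorem allows $B=F$. So a code that is not generalized RS has a nontrivial linear repair even over a prime field, where there is no sub-field to use. Typically the saving is large.

\begin{proposition}\label{Prop:Half}
Let $B=F$ be any finite field, and let $r\ge r'=\lceil\sqrt{2k}\rceil+1$. For a uniformly random $r\times n$ parity-check matrix, with probability at least $1-2n/|F|$, every node has $\beta\le(k+r'-1)/2$.
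\end{proposition}

\section{Conclusion}
In fixed characteristic, the saving that can be guaranteed for an RS code is controlled by its length and redundancy, whatever its field and evaluation points. For general scalar codes, the saving is controlled by an interpolation problem.

Our schemes reduce the data sent, not the data read, and our converses concern linear schemes. The depth is constant in Table~\ref{Tab:Rates}, but it can be superpolynomial in $n$ elsewhere. We do not know how much of the saving survives at depth one.

Two gaps remain. One is the factor $\log(2/\rho)$ in Theorem~\ref{Thm:All}. The other concerns constant rates, where we have determined the order of the worst-case saving but not of the remaining download. Full-length codes need only $O(k/\log k)$ symbols \cite{GW,DM}. It is open whether every RS code of characteristic two and constant rate can be repaired with $o(k)$ symbols.

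\appendix

\subsection{Proof of Lemma \ref{Lem:Matrix}}
Let the coefficients lie in an extension $F'$ of $F$ of degree $t$. Using a basis of $F'$ over $F$, combine $t$ stripes into one word over $F'$ that satisfies the parity checks. Take $s$ such words, and let $c_{j,i}$ be coordinate $j$ of word $i$.

Conjugating $\sum_jh_jc_{j,i}=0$ gives $\sum_jh_j^{(\sigma)}c_{j,i}^{(\sigma)}=0$. Hence
\[
\sum_jM_j\tilde c_j=0,\qquad\text{where }\tilde c_j=\big(c_{j,i}^{(\sigma(i))}\big)_{i=1}^s .
\]
Helper $j$ sends $M_j\tilde c_j$. This is a $B$-linear function of its data and takes $t\rank M_j$ symbols of $F$. Since $M_0$ is invertible, the $st$ lost symbols are recovered.

Conversely, in a linear scheme the lost symbols are a $B$-linear function of the downloads. So there are $B$-linear maps $\Lambda_j:F^m\to B^{m\ell}$ with $\sum_j\Lambda_j(c_j)=0$ for any $m$ stripes. Here $\Lambda_0$ is bijective, and $\rank\Lambda_j$ is at most the number of symbols of $B$ sent by helper $j$.

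The vector of conjugates $(c_{j,i}^{(\sigma)})_{i,\sigma}$ is obtained from the $B$-coordinates of $c_j$ by an invertible matrix over $F$. Thus $\Lambda_j(c_j)=M_j(c_{j,i}^{(\sigma)})_{i,\sigma}$ for a matrix $M_j$ over $F$ of the same rank as $\Lambda_j$.

Let stripe $i$ be $\lambda$ times a codeword, and let the other stripes be zero. Each row of the identity becomes a combination of $\lambda,\lambda^q,\dots,\lambda^{q^{\ell-1}}$ that vanishes for all $\lambda\in F$. All its coefficients therefore vanish. So each entry of column $(i,\sigma)$, as a sequence in $j$, is orthogonal to the $\sigma$th conjugate of the code. It is thus a linear form in $h_j^{(\sigma)}$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{Thm:Rate}}
{\it Part (a).} Put $z=x^\delta$ and write
\[
P(x)=\sum_{i=0}^{\delta-1}x^iv_i(z),\qquad\deg v_i\le\lfloor d/\delta\rfloor .
\]
Regard $u=(1,x,\dots,x^{\delta-1})$ as a vector in $F^\delta$ and $v=(v_i(z))_i$ as a covector, so that $\langle u,v\rangle=P(x)$. Let $\Lambda^t$ be the $t$th exterior power of $F^\delta$, and let $\iota_v$ be contraction with $v$. Consider the elements of $\Lambda^t$ of the forms
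\[
u\wedge\xi\quad(\xi\in\Lambda^{t-1}),\qquad\iota_v\eta\quad(\eta\in\Lambda^{t+1}),
\]
with constant $\xi$ and $\eta$. The first kind has degree at most $\delta-1$ in $x$. The second has degree at most $\lfloor d/\delta\rfloor$ in $z$. Both satisfy R1.

The identity
\begin{equation}\label{Eqn:Cliff}
u\wedge\iota_v\omega+\iota_v(u\wedge\omega)=\langle u,v\rangle\,\omega
\end{equation}
shows that these elements span $\Lambda^t$ at $x=a_0$. Take $\binom\delta t$ of them that form a basis there as the columns of $M$.

At a helper, $u\ne0$ and $\langle u,v\rangle=0$. Choose a basis $e_1,\dots,e_\delta$ with $u=e_1$ and with $v$ equal to $0$ or to the dual vector $e_2^*$. Every column then lies in the span of the wedge products $e_I$ with $1\in I$ or $2\notin I$. This omits $\binom{\delta-2}{t-1}$ basis elements. The omitted fraction is $t(\delta-t)/(\delta(\delta-1))$, which exceeds $1/4$. Lemma~\ref{Lem:Matrix} gives the first claim.

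For the second, choose $\delta$ with $\sqrt k+1\le\delta<p(\sqrt k+1)$, and let $d=k+\delta-1$. Then $d\le n-1$ and $d<\delta^2$, so the first claim applies.

{\it Part (b).} Let $b$ be a power of $p$ with $\sqrt k\le b<p\sqrt k$. Let $L$ be the least multiple of $b\delta$ with $\delta L\ge d$. Put $y=x^b$, $z=y^\delta$, and
\[
v=(1,x^L,\dots,x^{(\delta-1)L})^T,\quad w=(1,y,\dots,y^{\delta-1})^T .
\]
We construct two $\delta\times\delta$ matrices, with rows and columns indexed from $0$.

First write $P=\sum_{i<\delta}x^{iL}A_i(x)$ with $\deg A_i\le L$. Let $D(x)$ have the rows $x^Le_i-e_{i+1}$ for $0\le i\le\delta-2$, and the last row $(A_0,\dots,A_{\delta-1})$. Its first $\delta-1$ rows are independent at every point, and $Dv=(0,\dots,0,P)^T$. So $D$ is invertible at $a_0$, and at a helper its kernel is spanned by $v$.

Next write $P(x)^b=\tilde P(y)$. The polynomial $\tilde P$ has degree $d$ and the simple roots $a_j^b$. Define $D'(z)$ by
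\[
y^i\tilde P(y)=\sum_{l<\delta}D'_{il}(z)\,y^l\qquad(0\le i<\delta).
\]
Its entries have degree at most $\lceil d/\delta\rceil\le L$, and $D'w=\tilde P(y)w$. At $x=a$, its transpose represents multiplication by $\tilde P(Y)$ on
\[
K[Y]/(Y^\delta-a^{b\delta})=K[Y]/(Y-a^b)^\delta .
\]
So $D'$ is invertible at $a_0$. At a helper it has rank $\delta-1$, and its kernel is spanned by $w$.

It follows that $\adj D$ and $\adj D'$ are invertible at $a_0$. At a helper, their columns are multiples of $v$ and of $w$ respectively. Their entries have degree at most $(\delta-1)L$, in $x$ and in $z$ respectively.

Let $\bar w$ denote $w$ without its first entry, and similarly for other vectors. For each column $u$ of $\adj D$ and each column $u'$ of $\adj D'$, form the vectors of length $2\delta-1$
\[
\begin{bmatrix}u\\ u_0\,\bar w\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}u'_0\,v\\ \bar u'\end{bmatrix}.
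\]
At a helper, all of them are multiples of the vector obtained by stacking $v$ on $\bar w$. At $a_0$, the span of the first kind contains all vectors supported on positions $1,\dots,\delta-1$, and a vector that is nonzero in position $0$. The span of the second kind contains all vectors supported on the last $\delta-1$ positions. So we can choose $2\delta-1$ of them that are independent at $a_0$. The resulting matrix has cost at most $d/(2\delta-1)$.

The first kind has degree at most $(\delta-1)(L+b)$ in $x$. Since $b\delta$ divides $L$, the second kind consists of polynomials in $z$, of degree at most $(\delta-1)L+L/b$. Also $L<d/\delta+b\delta$. For $d\le2\delta k$, both degrees are therefore at most $d-d/\delta+O_\delta(\sqrt k)$. Hence R1 holds for $d=\lfloor\delta k+c_\delta\sqrt k\rfloor$, provided $c_\delta$ is large enough and $d\le2\delta k$. The last condition holds when $k\ge c_\delta^2$. If $c_\delta\le k<c_\delta^2$, use instead $d=\min\{2\delta k,\lfloor\delta k+c_\delta\sqrt k\rfloor\}$, which satisfies R1 because $k\ge c_\delta$ is large. \hfill$\blacksquare$

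\subsection{Proof of Lemma \ref{Lem:Coker}}
Multiplication by $f$ embeds $V$ in $V'$, so $V'/fV$ has dimension $s$. There are also $s$ columns.

Each polynomial \eqref{Eqn:Col} lies in $V'\cap J_\alpha$. It equals the monomial it came from plus terms of lower total degree. So these polynomials form a basis of a complement of $V$ in $V'$.

The space $V$ is invariant under translations, so the map $V\to R_\alpha$ is bijective. Therefore the polynomials \eqref{Eqn:Col} span $V'\cap J_\alpha$, and $V'/(V'\cap J_\alpha)\cong R_\alpha$. Under this isomorphism $fV$ maps onto $fR_\alpha$. The cokernel of $M_f(\alpha)$ is thus $R_\alpha/fR_\alpha$. If $f(\alpha)\ne0$, then $f$ is a unit of the local ring $R_\alpha$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{Lem:Corank}}
Translate $\alpha$ to the origin, and write $R=R_\alpha$ and $\mm=\sum_i\mm_i$. The corank equals $\dim\ker f$, where $f$ acts on $R$ by multiplication. For every power $Q$ of $p$, we have
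\begin{equation}\label{Eqn:Frob}
f^Q\in\sum_i\mm_i^Q,\qquad\dim\ker f\ge\frac1Q\dim\ker f^Q .
\end{equation}
The first statement holds because $f\in\mm$ and the $Q$th power map is additive. The second holds for any linear operator.

{\it Part (a).} Here $\dim R=T^\nu$ and
\[
s=\prod_i(T+\Delta_i)-T^\nu=\Big(\sum_i\Delta_i+o(1)\Big)T^{\nu-1}.
\]
Taking $Q=T$ in \eqref{Eqn:Frob} gives $f^T=0$ in $R$. So the corank is at least $T^{\nu-1}$.

Moreover, $f\mm^tR\subseteq\mm^{t+\mu}R$ for every $t$. The rank of $f$ is thus at most $\dim R/\mm^tR+\dim\mm^{t+\mu}R$. The corank is therefore at least the number of $e\in\{0,\dots,T-1\}^\nu$ whose entries sum to a value in $[t,t+\mu)$. Take $t=\lfloor\nu(T-1)/2\rfloor$. For each of these $\mu$ values, the count divided by $T^{\nu-1}$ is a Riemann sum converging to $\theta_\nu$.

{\it Part (b).} We have $\dim V'/\dim V=(1+\kappa/T)^g<3$, so $s<2\dim R$. Let $Q$ be the least power of $p$ with $Q\ge(g+1)\ln(2g)$.

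By \eqref{Eqn:Frob}, $f^Q$ kills every monomial whose degree is at least $T-Q$ in each group. Among the monomials of degree less than $T$ in one group, consider the fraction of degree less than $T-Q$. It is zero if $Q\ge T$, and otherwise equals
\[
\prod_{t=0}^{\kappa-1}\frac{T-Q+t}{T+t}\le\exp\Big(-\frac{Q\kappa}{T+\kappa}\Big)\le\frac1{2g}.
\]
A union bound over the groups gives $\dim\ker f^Q\ge\frac12\dim R$. So the corank is at least $\dim R/(2Q)>s/(4Q)$. Finally, $Q<p(g+1)\ln(2g)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{Thm:All}}
We use all $n-1$ helpers, so $\deg P=n-1$.

{\it Part (a).} Let $\nu=\lceil\log_pn\rceil$ and $\alpha(x)=(x,x^p,\dots,x^{p^{\nu-1}})$. Writing exponents in base $p$ gives a polynomial $f$ of degree at most $p-1$ in each of $\nu$ variables, with $f(\alpha(x))=P(x)$.

If $T$ is a power of $p$, then $(Y_i-\alpha_i)^T=Y_i^T-\alpha_i^T$. Each column of $M_f(\alpha(x))$ therefore has degree at most one in some $x^{p^\sigma}$, and R1 holds. Apply Lemmas~\ref{Lem:Coker} and~\ref{Lem:Corank}(a), and let $T\to\infty$.

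{\it Part (b).} Put $\lambda=\log_2n$. Suppose first that $r\ge\max\{p^6,(2\lambda)^3\}$. Let $\delta$ be the largest power of $p$ not exceeding $r^{1/3}$, so that $\delta\ge r^{1/6}$. Put $g=\lceil\log n/\log\delta\rceil$. Then
\[
3\le g\le\min\{7/\rho,\,2\lambda\}.
\]
For $1\le i\le g$, let
\[
z_i=x^{\delta^{i-1}},\qquad\alpha_i(x)=(z_i,z_i^2,\dots,z_i^{\delta-1}).
\]
Writing exponents in base $\delta$ gives a polynomial $f$ of degree at most one in each of $g$ groups of $\kappa=\delta-1$ variables, with $f(\alpha(x))=P(x)$.

Take $T=g\kappa$. Each column of $M_f(\alpha(x))$ consists of polynomials in a single $z_i$, of degree at most $T\kappa=g(\delta-1)^2<r$. So R1 holds. Lemmas~\ref{Lem:Coker} and~\ref{Lem:Corank}(b) give
\[
\gamma\ge\frac1{4p(g+1)\ln(2g)}\ge\frac{c_p\,\rho}{\log_2(2/\rho)} .
\]

In the remaining case, $t=\log_2r$ satisfies $t<6\log_2p$ or $2\lambda>2^{t/3}$. Since $t\le\lambda$, either inequality implies $t\le c'_p\log_2(2\lambda/t)$ for a constant $c'_p$. As $\rho=t/\lambda$, this says $\rho/\log_2(2/\rho)\le c'_p/\lambda$. Part (a) then suffices.

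{\it Part (c).} Let $n=p^t$, and take the matrix $M(x)$ that Lemma~\ref{Lem:Matrix} associates with a scheme. Every evaluation point satisfies $a^{p^t}=a$, so we may reduce the types modulo $t$. Since $t$ divides $\ell$, each type $0,\dots,t-1$ then has the same number $m$ of columns. The polynomial $\det M(x)$ is nonzero, and
\[
\deg\det M\le m(r-1)\frac{n-1}{p-1}.
\]

Fix a helper $j$ and put $\mu_j=\corank M(a_j)$. Let $N_\sigma$ be the space of vectors in $\ker M(a_j)$ that are supported on columns of types at least $\sigma$. Put $n_\sigma=\dim N_\sigma-\dim N_{\sigma+1}$. Then $0\le n_\sigma\le m$ and $\sum_\sigma n_\sigma=\mu_j$.

For $u\in N_\sigma$, the vector $M(x)u$ consists of polynomials in $x^{p^\sigma}$ that vanish at $a_j$. It is therefore divisible by $(x-a_j)^{p^\sigma}$. Changing to a basis adapted to the spaces $N_\sigma$, we see that $\det M$ vanishes at $a_j$ to order at least
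\[
\sum_\sigma p^\sigma n_\sigma\ge m\,\frac{p^{\mu_j/m}-1}{p-1}.
\]
For this inequality, note that the sum is least when the lowest types are filled first. It then equals the linear interpolation of the convex right side between multiples of $m$.

Summing over the helpers shows that the mean of $p^{\mu_j/m}$ is at most $r$. By convexity, the mean of $\mu_j/(mt)$ is at most $\log_pr/t=\rho$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{Prop:Typical}}
We may assume that $n$ is large. Put $\nu=\lceil3\log_2n\rceil$ and $\mu=\lfloor\nu/10\rfloor$, and let $\alpha(x)=(x,x^2,\dots,x^{2^{\nu-1}})$. Fix the helpers' points.

On multilinear polynomials in $\nu$ variables, vanishing with multiplicity $\mu$ at a point imposes at most $\sum_{i<\mu}\binom\nu i\le2^{\nu/2}$ linear conditions. The conditions at all the points $\alpha(a_j)$, $j\ge1$, thus span a space of dimension at most $n2^{\nu/2}<2^\nu$. Call $a\in F$ {\it bad} if evaluation at $\alpha(a)$ lies in this space.

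The substitution $f\mapsto f(\alpha(x))$ identifies multilinear polynomials with univariate polynomials of degree less than $2^\nu$. Evaluations at up to $2^\nu$ distinct points are therefore independent. So at most $n2^{\nu/2}=O(n^{5/2})$ points are bad, and $a_0$ is bad with probability $O(n^{-3/2})$.

If $a_0$ is not bad, some multilinear $f$ has multiplicity at least $\mu$ at every helper and is nonzero at $\alpha(a_0)$. As in the proof of Theorem~\ref{Thm:All}(a), Lemma~\ref{Lem:Corank}(a) gives $\gamma\ge\theta_\nu\mu/\nu=\Omega(\nu^{-1/2})$. A union bound over the $n$ nodes finishes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{Thm:Poly}}
By Lemma~\ref{Lem:Matrix}, $n-1-\beta$ is the supremum of $\frac1s\sum_{j\ge1}\corank M_j$ over all repair matrices.

Regard a repair matrix as a matrix of linear forms on $(K^r)^\ell$. Its determinant is homogeneous in each block, has total degree $s$, and is nonzero at $H_0$. After constant column operations, $\corank M_j$ of the columns vanish at $H_j$. The determinant thus has at least this multiplicity there. This proves the upper bound.

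For the lower bound, let $f$ be as in the definition of $\tau$. In each block, choose coordinates over $K$ such that every $h_j^{(\sigma)}$ has a nonzero first coordinate. Dividing by these first coordinates turns $H_j$ into a point $\alpha^j\in K^\nu$. It turns $f$ into a polynomial in $\nu$ variables with the same multiplicities, whose individual degrees satisfy $\sum_i\Delta_i\le(r-1)\deg f$. We may assume that this polynomial is nonconstant, since otherwise all the multiplicities are zero.

The coordinates of all the points $\alpha^j$ lie in one finite field. So there are arbitrarily large powers $T$ of $p$ such that $a^T=a$ for each of these coordinates $a$. For such $T$, each column \eqref{Eqn:Col} equals $(Y_i^T-\alpha_i^j)Y^{e'}$. Multiplying it by the first coordinate of the relevant block makes it linear in $h_j^{(\sigma)}$. We obtain a repair matrix. By Lemma~\ref{Lem:Corank}(a),
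\[
n-1-\beta\ge\frac{\theta_\nu\sum_{j\ge1}\mult_{H_j}f}{(r-1)\deg f}.
\]
Take the supremum over $f$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{Thm:Class}}
Suppose the code is generalized RS over $B$. Conjugation fixes its evaluation points. So, after rescaling columns, every repair matrix is the evaluation of a matrix of binary forms of degree $r-1$. Its determinant is a nonzero binary form of degree $s(r-1)$. The coranks thus sum to at most $s(r-1)$, and $\beta\ge k$.

Suppose next that the code is generalized RS over $F$ but not over $B$. By a projective change of variable, assume $a_0=\infty$, $a_1=0$ and $a_2=1$. Some other point, say $a_3$, lies outside $B$. Use $k+1$ helpers, including $1$, $2$ and $3$, so that two parity checks remain.

Since $a_3^q\ne a_3$, there are $u,v\in F$ such that $x^{q+1}+ux+vx^q$ vanishes at $1$ and at $a_3$. It also vanishes at $0$. This polynomial is the determinant of
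\[
\begin{bmatrix}x+v& v\\ u& x^q+u\end{bmatrix}.
\]
The columns have types $0$ and $1$. The value at $\infty$ is the matrix of leading coefficients, which is the identity. The cost is at most $\frac32+(k-2)=k-\frac12$.

Finally, suppose the code is not generalized RS over $F$. Write its parity-check matrix as $[I\mid A]$, with node $0$ as the first column. All square submatrices of $A$ are invertible. We use the criterion of Roth and Lempel \cite{RL}: such an MDS code is generalized RS, with $\infty$ allowed, if and only if the entrywise inverse of $A$ has rank at most two. So this inverse has an invertible $3\times3$ submatrix. Its first row is nonzero, so the submatrix can be chosen to use that row.

Keep only the three corresponding parity checks. They vanish at $r-3$ helpers. The three unit columns and the three chosen columns of $A$ give six points of the projective plane, no three of them collinear. One of these points is node $0$.

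A conic through the unit points has the form
\[
c_1X_2X_3+c_2X_1X_3+c_3X_1X_2=0 .
\]
By the choice of submatrix, no such conic contains the other three points. Hence the conic through the five helpers misses node $0$. It is smooth and has a point over $F$, so in suitable coordinates it is $X_1X_3-X_2^2=0$. This is the determinant of a $2\times2$ matrix of linear forms over $F$. That repair matrix has cost at most $\frac52+(k-3)=k-\frac12$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{Prop:Half}}
Use $d=k+r'-1$ helpers. Choose $r'$ independent combinations of the parity checks that vanish at the $r-r'$ unused nodes, as a function of those columns alone. The other $d+1$ columns become independent uniform vectors in $F^{r'}$.

Since $d<r'(r'+1)/2$, some nonzero quadratic form $\Phi$ vanishes at the $d$ helper columns. Choose it as a function of these columns. It vanishes at the column of node $0$ with probability at most $2/|F|$.

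Write $\Phi(X)=\langle X,v(X)\rangle$ with $v$ linear. On the exterior algebra of $F^{r'}$, define
\[
M(X)\,\omega=X\wedge\omega+\iota_{v(X)}\omega .
\]
This is linear in $X$, and $M(X)^2=\Phi(X)I$ by \eqref{Eqn:Cliff}. So $M$ is invertible wherever $\Phi\ne0$. At a helper its square is zero, so its rank is at most half its size. The cost is at most $d/2$. A union bound over the nodes completes the proof. \hfill$\blacksquare$

\end{document}
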